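\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{S^{n-1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{On algebraically integrable domains free of real singularities: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge3$ be odd. Agranovsky proved that a smoothly bounded domain in $\R^n$ is an ellipsoid if its cut-off volume depends algebraically, without real singularities, on the distance from the cutting hyperplane to the origin. We give a short proof based on the Funk--Hecke formula and elementary identities for power sums. It avoids the complex singularities altogether, and it uses neither the convexity nor the classification of polynomially integrable domains.\footnote{MSC: 44A12, 52A20, 33C55; keywords: cut-off volume, algebraic function, spherical harmonics, power sums, ellipsoid.}
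\end{abstract}

\section{Introduction}

\subsection{The problem and its history}

To a bounded domain $D\subset\R^n$ one associates the volume function
$$V_D(\xi,t)=\vol_n\{x\in D:\langle\xi,x\rangle\le t\},\qquad \xi\in\Sph,\ t\in\R.$$
Newton showed that for a smooth plane oval this volume is never an algebraic function of the cutting line, and Vassiliev \cite{V} extended the result to all even dimensions. For ellipsoids in odd dimensions the volume is algebraic, and Arnold \cite[1987-14, 1990-27]{Ar} asked whether there are other smooth examples.

The first case to be settled was that of \emph{polynomially integrable} domains, for which $V_D$ is a polynomial in $t$. Agranovsky \cite{Ag1} proved that they are convex, and Koldobsky, Merkurjev and Yaskin \cite{KMY} proved that the convex ones are ellipsoids. Other proofs of the latter fact are due to Yaskin \cite{Y} and Boman \cite{B1,B2}. In \cite{Ag2}, Agranovsky treated algebraic volume functions without real singularities by reducing them to the polynomial case; see also the survey \cite{ABKVY}. That theorem is the subject of this note.

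Recently Shan \cite{Sh} answered Arnold's question for smooth convex bodies, using Picard--Lefschetz theory, Deligne's semisimplicity theorem and, again, \cite{KMY}. Shan assumes convexity and algebraic dependence on $\xi$; neither is assumed in \cite{Ag2} or here.

\subsection{Main notions}

Let
$$Q(\xi,t,w)=\sum_{i=0}^N q_i(\xi,t)w^i,\qquad N\ge1,$$
where the $q_i$ are polynomials in $t$ with coefficients in $C(\Sph)$. The resultant of $Q$ and $\partial Q/\partial w$ with respect to $w$ has the form
\begin{equation}\label{E:res}
\Res_Q(\xi,t)=\pm\, q_N(\xi,t)\Disc_Q(\xi,t)=\sum_{j=0}^M b_j(\xi)t^j,\qquad b_j\in C(\Sph),
\end{equation}
where the discriminant $\Disc_Q$ is a polynomial in $q_0,\dots,q_N$.

\begin{definition}[\cite{Ag2}]\label{D:free}
The domain $D$ is \textbf{algebraically $t$-integrable and free of real singularities} if there is such a $Q$ with $Q(\xi,t,V_D(\xi,t))=0$ whenever the hyperplane $\langle\xi,x\rangle=t$ meets $D$, and with
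\begin{enumerate}
\item $b_M(\xi)\ne0$ for every $\xi\in\Sph$;
\item $\Res_Q(\xi,t)\neq0$ for every $\xi\in\Sph$ and $t\in\R$.
\end{enumerate}
\end{definition}

\subsection{The main result}

\begin{theorem}[Agranovsky \cite{Ag2}]\label{T:main}
For odd $n\ge3$, a bounded domain $D\subset\R^n$ with $C^\infty$ boundary is algebraically $t$-integrable and free of real singularities precisely when it is an ellipsoid.
\end{theorem}

The proof in \cite{Ag2} continues $V_D$ around its possible complex singularities, shows that they are removable, and applies Picard's theorem. It then invokes the convexity theorem of \cite{Ag1} and the classification of \cite{KMY}. Our proof shortens each of these stages.
\begin{itemize}
\item The removal of singularities is replaced by the remark that a polynomial which is $O(|t|^d)$ on the real axis has degree at most $d$ (Lemma~\ref{L:poly}).
\item The convexity theorem is replaced by a suitable choice of the origin and a Vandermonde determinant (Lemma~\ref{L:origin} and Section~\ref{S:end}).
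\item The algebraic part of \cite{KMY}, which involves plane sections, the Jordan--von Neumann theorem and a quadratic field extension, is replaced by two explicit formulas (Lemma~\ref{L:algebra}).
\end{itemize}

Several ideas are borrowed. The covering argument in Lemma~\ref{L:strip}, and the fact that the spherical Fourier coefficients of $V_D$ are polynomials near $t=0$, come from \cite{Ag2}. For convex bodies, the power sums $p_m$ used below appear in \cite{KMY}, as do the comparison of $p_m^2$ with $p_{2m}$ and the appeal to integral closedness. Spherical harmonics were substituted for the Fourier transform of \cite{KMY} by Yaskin \cite{Y}, also for convex bodies. Linear recurrences for a sequence of polynomials (the moments of a Radon transform) are central in \cite{B1,B2}. No result of these papers is used in the proof.

\subsection{Example: ellipsoids}

For odd $n$ and $|t|\le1$, the volume function of the unit ball $B^n$ is the polynomial $g(t)=c\int_{-1}^t(1-s^2)^{(n-1)/2}ds$. For an ellipsoid $E=y+\mathcal AB^n$ and a hyperplane meeting it, a change of variables gives
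$$V_E(\xi,t)=|\det\mathcal A|\;g\Big(\frac{t-\langle\xi,y\rangle}{|\mathcal A^{T}\xi|}\Big).$$
Subtracting the right-hand side from $w$, we get an admissible $Q$ with $\Res_Q=1$. This proves one implication of Theorem~\ref{T:main}.

\section{Preliminaries}

In the rest of the note $n\ge3$ is odd, and $D$ is a smoothly bounded domain satisfying Definition~\ref{D:free}. Besides Sard's theorem, we rely on two textbook facts.

\medskip\noindent\textbf{(A)} (\cite[Chapter 3]{Gr}.) Spherical harmonics are complete in $L^2(\Sph)$, and those of different degrees are orthogonal. If $Y$ is a spherical harmonic of degree $k$, $f$ is a bounded Borel function and $\theta\in\Sph$, then
\begin{equation}\label{E:FH}
\int_{\Sph}f(\langle\theta,\xi\rangle)Y(\xi)\,d\xi
=c_{n,k}\,Y(\theta)\int_{-1}^1f(s)\,\frac{d^k}{ds^k}(1-s^2)^{k+\frac{n-3}2}\,ds,
\end{equation}
where $c_{n,k}\ne0$. This is the Funk--Hecke formula, with the Gegenbauer polynomial written in Rodrigues' form.

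\medskip\noindent\textbf{(B)} (The rational root theorem, \cite[Chapter VII, Proposition 1.7]{La}.) A rational function on $\R^n$ that satisfies a monic equation with coefficients in $\R[x_1,\dots,x_n]$ is a polynomial.

\medskip
Moving the origin to a point $y$ replaces $Q(\xi,t,w)$ by $Q(\xi,t+\langle\xi,y\rangle,w)$, which preserves both conditions of Definition~\ref{D:free}. We are therefore free to choose the origin.

\begin{lemma}\label{L:origin}
The origin can be placed in $D$ so that $D\cap\R x$ is an interval for all $x$ in a nonempty open set $U\subset\R^n\setminus\{0\}$.
\end{lemma}

\begin{proof}
Take a closed ball $K\supset D$ whose boundary touches $\partial D$ at a point $a$. The principal curvatures of $\partial D$ at $a$ are at least those of $\partial K$, hence positive. So $D\cap W$ is convex for a small open ball $W$ centered at $a$. Place the origin in $D$ on the inner normal at $a$, so close to $a$ that a chord of $K$ through $0$ perpendicular to this normal lies in $W$. For every $x$ whose direction is close to that of this chord, we still have $K\cap\R x\subset W$. Then $D\cap\R x=(D\cap W)\cap\R x$ is an interval.
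\end{proof}

We fix this origin and a ball $B=\{|x|<\varepsilon\}\subset D$. The equation $Q=0$ is needed only in the next lemma.

\begin{lemma}\label{L:strip}
There are a strip $\Pi=\{z\in\mathbb C:|\operatorname{Im}z|<\delta\}$ and a continuous function $F$ on $\Sph\times\Pi$, holomorphic in $z$, such that $F=V_D$ on $\Sph\times(-\varepsilon,\varepsilon)$ and
\begin{equation}\label{E:growth}
|F(\xi,t)|\le C(1+|t|)^d,\qquad \xi\in\Sph,\ t\in\R,
\end{equation}
for some constant $C$ and some integer $d\ge1$.
\end{lemma}

\begin{proof}
By condition 1, $|\Res_Q(\xi,z)|$ is bounded away from zero for large $|z|$, uniformly in $\xi$. Condition 2 and compactness then give $c,\delta>0$ such that $|\Res_Q|\ge c$ on $\Sph\times\Pi$. Over each point of this set the equation $Q=0$ has $N$ simple roots $w$. By the implicit function theorem they form a covering of $\Sph\times\Pi$, whose local sections are holomorphic in $z$. Since $n\ge3$, the base is simply connected, so the covering consists of $N$ disjoint graphs. The continuous root $V_D$ over the connected set $\Sph\times(-\varepsilon,\varepsilon)$ lies in one of them, and this graph defines $F$. The elementary bound for the roots of a polynomial, together with \eqref{E:res}, gives
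$$|F|\le1+\max_i|q_i/q_N|\le 1+c^{-1}|\Disc_Q|\max_i|q_i|,$$
and \eqref{E:growth} follows.
\end{proof}

\section{Proof of Theorem \ref{T:main}}

\subsection{Plan of the proof}

For integers $m\ge1$ and $x\in\R^n\setminus\{0\}$, put
\begin{equation}\label{E:pm}
p_m(x)=m\int_{\{r\in\R:\ rx\notin D\}}\frac{dr}{|r|\,r^m}.
\end{equation}
This function is measurable and bounded on $\Sph$, and $p_m(cx)=c^mp_m(x)$ for all real $c\ne0$. If $D\cap\R x$ is an interval with endpoints $x/u$ and $x/v$, then $p_m(x)=u^m+v^m$.

We first show that $p_m$ is a polynomial for all large $m$. On the set $U$, this forces $u+v$ to be a linear form $L$ and $uv$ to be a quadratic form $H$. Finally we check that $D=\{1-L+H>0\}$.

\subsection{Fourier coefficients of the volume function}

\begin{lemma}\label{L:poly}
For every $m\ge d$, the function $p_m$ agrees almost everywhere with a homogeneous polynomial $P_m$ of degree $m$.
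\end{lemma}

\begin{proof}
Let $Y$ be a spherical harmonic of degree $k\in\{m+2,m+4,\dots\}$, and let
$$I(z)=\int_{\Sph}F(\xi,z)Y(\xi)\,d\xi,\qquad z\in\Pi.$$
This function is holomorphic. We compute it for real $t$ with $|t|<\varepsilon$, where $F=V_B+V_{D\setminus B}$. The term $V_B$ contributes nothing, because it is independent of $\xi$ and $Y$ has mean zero. To the other term we apply Fubini's theorem and then \eqref{E:FH}, with $\theta=x/|x|$ and $f$ the indicator function of $[-1,t/|x|]$. This gives
\begin{equation}\label{E:I}
I(t)=\int_{D\setminus B}\ \int_{\langle\xi,x\rangle\le t}Y(\xi)\,d\xi\,dx
=\int_{D\setminus B}Y\Big(\frac x{|x|}\Big)\,G\Big(\frac t{|x|}\Big)\,dx,
\end{equation}
where
$$G(s)=c_{n,k}\,\frac{d^{k-1}}{ds^{k-1}}(1-s^2)^{k+\frac{n-3}2}.$$
Since $n$ is odd, $G$ is a polynomial. Thus $I$ is a polynomial on $(-\varepsilon,\varepsilon)$, and hence on all of $\Pi$. By \eqref{E:growth} its degree is at most $d$. In particular, the coefficient of $t^{n+m}$ in \eqref{E:I} is zero.

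By the binomial theorem, each of the nonnegative exponents $k+n-2$, $k+n-4,\dots$ occurs in $G$ with a nonzero coefficient. Our choice of $k$ puts $n+m$ among them. Therefore
$$\int_{D\setminus B}Y\Big(\frac x{|x|}\Big)\frac{dx}{|x|^{n+m}}=0.$$
The same integral over $\R^n\setminus B$ converges absolutely, and it vanishes because $Y$ has mean zero. Subtracting, passing to polar coordinates and using $Y(-\theta)=(-1)^mY(\theta)$, we obtain
$$0=\int_{\R^n\setminus D}Y\Big(\frac x{|x|}\Big)\frac{dx}{|x|^{n+m}}=\frac1{2m}\int_{\Sph}p_m(\theta)Y(\theta)\,d\theta.$$

So $p_m$ is orthogonal to the harmonics of degrees $m+2,m+4,\dots$. By parity it is also orthogonal to those whose degree differs from $m$ by an odd number. Hence $p_m=Y_m+Y_{m-2}+\cdots$ almost everywhere on $\Sph$, where $Y_j$ is a homogeneous harmonic polynomial of degree $j$. Take $P_m=Y_m+|x|^2Y_{m-2}+\cdots$.
\end{proof}

\subsection{A recurrence for the power sums}

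Call $x\ne0$ \emph{regular} if the line $\R x$ is transversal to $\partial D$ and $p_m(x)=P_m(x)$ for all $m\ge d$. Almost every $x$ is regular, by Lemma~\ref{L:poly} and Sard's theorem for the radial projection $\partial D\to\Sph$.

For regular $x$, the line $\R x$ crosses $\partial D$ at finitely many points $x/\lambda_1,\dots,x/\lambda_\ell$, where the $\lambda_i$ are distinct nonzero real numbers. On each half-line, the integrand $m|r|^{-1}r^{-m}$ in \eqref{E:pm} is the derivative of $-r^{-m}$ with respect to $|r|$. Hence
\begin{equation}\label{E:sum}
P_m(x)=\sum_{i=1}^{\ell}\sigma_i\lambda_i^m,\qquad m\ge d,
\end{equation}
where $\sigma_i=1$ if a point moving away from $0$ leaves $D$ at $x/\lambda_i$, and $\sigma_i=-1$ if it enters $D$ there.

\begin{lemma}\label{L:algebra}
There are a linear form $L$ and a quadratic form $H$ on $\R^n$ such that
\begin{equation}\label{E:rec}
P_{m+2}-LP_{m+1}+HP_m=0\qquad\text{for all } m\ge d.
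\end{equation}
\end{lemma}

\begin{proof}
Let $U'$ be the set of regular points of $U$. It has positive measure, so an identity between rational functions that holds on $U'$ holds identically. For $x\in U'$, Lemma~\ref{L:origin} reduces \eqref{E:sum} to $P_m(x)=u^m+v^m$, with $u=u(x)>0>v=v(x)$. Thus on $U'$, for all $m\ge d$,
\begin{equation}\label{E:uv}
T_m:=\tfrac12(P_m^2-P_{2m})=(uv)^m,\qquad (u+v)P_{m+1}=P_{m+2}+uvP_m.
\end{equation}
Fix an even $j>d$. Then $T_j$ and $P_j$ are positive on $U'$, and by \eqref{E:uv} the rational functions
$$H=\frac{T_{j+1}}{T_j},\qquad L=\frac{P_{j+1}+HP_{j-1}}{P_j}$$
are equal there to $uv$ and $u+v$, respectively. Expressing $u^j+v^j$ through $u+v$ and $uv$, we find that on $U'$, and hence identically,
$$H^j=T_j,\qquad L^j+\sum_{i=1}^{j/2}c_iH^iL^{j-2i}=P_j,$$
with integers $c_i$. By (B), the first equation shows that $H$ is a polynomial, and then the second shows that $L$ is one. By their definitions they are homogeneous of degrees $2$ and $1$. Finally, \eqref{E:rec} holds on $U'$ by \eqref{E:uv}, so it holds everywhere.
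\end{proof}

\subsection{End of the proof}\label{S:end}

Let $x$ be any regular point, not necessarily in $U$. Substituting \eqref{E:sum} into \eqref{E:rec} gives
$$\sum_{i=1}^{\ell}\sigma_i\big(\lambda_i^2-L(x)\lambda_i+H(x)\big)\lambda_i^m=0,\qquad m=d,\dots,d+\ell-1.$$
The $\lambda_i$ are distinct and nonzero, so the matrix $(\lambda_i^m)$ is invertible by Vandermonde's formula. Hence every $\lambda_i$ is a root of $\lambda^2-L(x)\lambda+H(x)$, and $\ell\le2$. Since $D$ is bounded and contains $0$, the line crosses $\partial D$ on both sides of $0$. So $\ell=2$, we may write $\lambda_1>0>\lambda_2$, and $D\cap\R x$ is the open interval between $x/\lambda_2$ and $x/\lambda_1$. Consequently
$$x\in D\iff\lambda_1<1\iff 1-L(x)+H(x)=(1-\lambda_1)(1-\lambda_2)>0.$$
Thus $D$ differs from $E=\{1-L+H>0\}$ by a set of measure zero.

Choose $\rho$ with $D\subset\{|x|\le\rho\}$. Then $|\lambda_i|\ge|x|/\rho$, so $H(x)=\lambda_1\lambda_2\le-|x|^2/\rho^2$ for regular $x$. By continuity $H$ is negative definite. As $0\in E$, the set $E$ is an open ellipsoid. Two open sets that differ by a null set have the same closure, and each of the smoothly bounded domains $D$ and $E$ is the interior of its closure. Therefore $D=E$. \qed

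\begin{remark}
The proof needs only a $C^2$ boundary, and algebraicity enters only through Lemma~\ref{L:strip}. Taking $Q$ of degree one in $w$, we recover the characterization of polynomially integrable domains in odd dimensions \cite{Ag1,KMY}, as well as the corollary in \cite{Ag2} on rational volume functions without real poles.
\end{remark}

\end{document}
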